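\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \bf Spin Chains of Spinning Strings in a Magnetic Field Background of Arbitrary Strength}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{center} {\large \bf Abstract} \end{center}
We derive the continuum $SU(2)$ and $SL(2)$ spin chains of a fast string in the Melvin deformed $AdS\times S$ backgrounds without expanding in the magnetic field $B_0$. They were previously known for static spins and to order $B_0^2$. For a class of metrics with four arbitrary functions we show that the time-dependent string equations have a closed spin sector, to all orders of the derivative expansion, and we give its two-derivative Hamiltonian in closed form. We then compute the three-magnon amplitude at threshold and show that, unless it vanishes, the chain has no higher local conserved charge. In both Melvin backgrounds it is $-B_0^4$ times a positive function. The chains are therefore non-integrable for every $B_0\neq0$, although the obstruction is invisible at order $B_0^2$, where the leading $SU(2)$ Hamiltonian is that of an XXZ chain in a magnetic field.

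\newpage
\section{Introduction}

A string with large angular momentum $J$ on $S^3$ obeys the same Landau-Lifshitz equation as the long waves of a Heisenberg ferromagnet [1]. This relation has been extended to higher orders in $\lambda/J^2$ [2] and to the noncompact $SL(2)$ chain [3]. It has also been worked out for many deformed backgrounds, among them the $\beta$-deformation [4], the $\eta$-deformation [5] and the three-parameter deformation of $S^3$ [6]. In [4,5,6] the deformation parameter is sent to zero together with $\sqrt\lambda/J$, so that the potential it induces is no larger than the gradient energy.

Huang [7] studied the same question for the magnetic Melvin backgrounds constructed in [8,9]. He found static Hamiltonians with an external field, in which the spin lies on a deformed sphere or hyperboloid, and he determined these surfaces to order $B_0^2$. A similar construction for marginal deformations of $AdS_3\times S^3$ was given in [10].

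Two problems remain. The first is to find the chain at finite $B_0$. There the spins precess about as quickly as the string goes around its orbit, and the usual assumption of small time derivatives fails. The second is to decide whether the chain has the conserved charges needed for a Bethe ansatz, which was a main motivation of [7].

We solve both problems in this paper. In section 2 we reduce the string equations to a spin chain for a general class of metrics, expanding only in spatial derivatives. The result is (2.11). For the Melvin sphere it gives the Hamiltonian (2.14) and the deformed spin (2.15), which are exact in $B_0$ and which correct the gradient terms of [7] at order $B_0^2$. Section 3 treats the $SL(2)$ chain. In section 4 we obtain an explicit necessary condition for the existence of higher local charges, and show that both Melvin chains violate it for all $B_0\ne0$. Section 5 summarizes the results and their limits.

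Several of our tools come from earlier work. The uniform gauge and the use of field redefinitions are those of [2]. The picture of a fast string as a family of light rays was developed in [11], and our reduction is a field-theory version of the Hamiltonian slow manifold [12]. The relation between resonant amplitudes and additional charges is due to Zakharov and Schulman [13]. Factorized scattering has been used to constrain string backgrounds in [14], and the effect of range corrections on the integrability of one-dimensional gases was studied in [15].

\section{Deformed $SU(2)$ Spin Chain at Arbitrary Magnetic Field}

As in [7], we consider a classical bosonic string whose target space is a smooth metric
\begin{equation}
ds^2=-A(\psi)\,dt^2+B(\psi)\,d\psi^2+C(\psi)\,d\phi_1^2+D(\psi)\,d\phi_2^2 .
\end{equation}
For the Melvin deformed sphere [8] the functions are
\begin{equation}
A=B=\sqrt\Lambda,\qquad C=\frac{y}{\sqrt\Lambda},\qquad D=(1-y)\sqrt\Lambda,\qquad \Lambda=1+by,
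\end{equation}
where $y=\cos^2\psi$ and $b=B_0^2$. We first keep the four functions general.

Put $\phi_1=\phi+\nu\alpha$ and $\phi_2=\alpha$. The $SU(2)$ chain has $\nu=1$ and the $SL(2)$ chain has $\nu=0$, and we treat them together up to (2.12). The charge conjugate to $\alpha$ is $J=\nu J_1+J_2$. We choose the gauge $t=\tau$, $p_\alpha=1$, in which the worldsheet coordinate is $x=J\sigma/\sqrt\lambda$ with $0\le\sigma<2\pi$. A prime denotes $\partial_x$, so that each prime carries a factor $\sqrt\lambda/J$.

Let $p=p_\psi$, $u=p_{\phi_1}$ and $v=p_{\phi_2}=1-\nu u$. The constraint $p_\mu X'^\mu=0$ gives $\alpha'=-u\phi'-p\psi'$, and periodicity of $\alpha$ is the usual condition on the total momentum. Solving the other Virasoro constraint for the energy density gives the exact action
\begin{equation}
S=\frac{\sqrt\lambda}{2\pi}\int dt\,dx\,\Big(u\dot\phi+p\dot\psi-\sqrt{W+G}\Big),
\end{equation}
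\begin{equation}
\begin{split}
W&=A\Big(\frac{p^2}{B}+\frac{u^2}{C}+\frac{v^2}{D}\Big),\\
G&=A\big[B\psi'^2+C(v\phi'-\nu p\psi')^2+D(u\phi'+p\psi')^2\big].
\end{split}
\end{equation}
We assume that the shifts of $\alpha$ act freely, as they do in our examples. The fields $(\phi,u,\psi,p)$ are then coordinates on a smooth four-dimensional phase space ${\cal M}$, and $W$ and $G$ are smooth also on the axes where $C$ or $D$ vanishes.

The function $W$ describes light rays. A ray with given $u$ stays at constant $\psi$ if $p=0$ and $W_\psi=0$, that is, if
\begin{equation}
\frac{u^2}{v^2}=-\frac{(A/D)_\psi}{(A/C)_\psi}.
\end{equation}
Its energy $h(u)$ is given by
\begin{equation}
h^2=A\Big(\frac{u^2}{C}+\frac{v^2}{D}\Big)\Big|_{\psi=\psi(u)} .
\end{equation}
Our class consists of the metrics for which these rays are stable, in the following sense.
\begin{itemize}
\item[(i)] Equation (2.5) defines a diffeomorphism $\psi(u)$ from $0<u<1$ (for $\nu=1$) or $0<u<\infty$ (for $\nu=0$) onto an interval, and $W_{\psi\psi}>0$ along it. The interval begins on the axis $C=0$, and for $\nu=1$ it ends on the axis $D=0$.
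\item[(ii)] Rescale $t$ and $\lambda$ so that $A=D=1$ on the axis $C=0$, and let $r$ be the proper distance from this axis. Then $A/D=1+m^2r^2+O(r^4)$ with $m>0$. For $\nu=1$, the ratio $A/C$ likewise has a nondegenerate minimum on the other axis.
\end{itemize}
These rays, with the axial ones added, form a surface ${\cal S}\subset{\cal M}$. Near the first axis (2.5) makes $u=mr^2+O(r^4)$ a smooth function of $r^2$. Hence ${\cal S}$ is smooth there and its symplectic form $du\wedge d\phi$ is nondegenerate. The same holds at the second axis. Thus ${\cal S}$ is the phase space of a classical spin $n$. For $\nu=1$ it is the unit sphere with $n_z=2u-1$, and for $\nu=0$ it is the unit hyperboloid with $n_z=2u+1$.

Near ${\cal S}$ we use coordinates $(n,\xi)$, where $\xi$ lies in the symplectic complement of the tangent plane of ${\cal S}$ at $n$. We define them by the exponential map of a metric on ${\cal M}$ invariant under the rotations $R_\vartheta:\phi\to\phi+\vartheta$, so that they respect this symmetry. Away from the axes,
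\begin{equation}
\sqrt W=h(u)+\frac1{2h}\Big[\frac AB\,p^2+\frac12W_{\psi\psi}\big(\psi-\psi(u)\big)^2\Big]+O(\xi^3).
\end{equation}
If gradients are neglected, a spin therefore precesses with angular velocity $h_u$. In the frame rotating with it, $\dot\xi=\Gamma(n)\xi+O(\xi^2)$, where the matrix $\Gamma$ is smooth on ${\cal S}$ and
\begin{equation}
\det\Gamma=\frac{AW_{\psi\psi}}{2Bh^2}>0 .
\end{equation}
By (ii) this determinant tends to $4m^2$ on the first axis, and to a positive limit on the second. So $\Gamma$ is invertible everywhere.

We now restore the gradients and look for a relation
\[
\xi=\Xi[n]=\Xi_2+\Xi_4+\cdots
\]
which is preserved by the string equations. Here $\Xi_{2j}$ is a rotation covariant polynomial in $n',n'',\dots$, with $2j$ derivatives in all and with coefficients smooth in $n$.

The time derivative of $\Xi_{2j}$ is not small, because neighbouring spins precess at different rates. Under the leading motion $n(x)\to R_{th_u(x)}n(x)$, its value at $x_0$ in the frame rotating with $n(x_0)$ is, by covariance,
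\begin{equation}
\big(e^{t{\cal D}}\Xi_{2j}\big)[n](x_0)=\Xi_{2j}\big[R_{t(h_u(x)-h_u(x_0))}\,n(x)\big](x_0).
\end{equation}
This defines an operator ${\cal D}$ which preserves the number of derivatives. The argument on the right has a $t$-independent value at $x_0$, and its $i$th derivative at $x_0$ is a polynomial in $t$ of degree at most $i$. Hence (2.9) is a polynomial of degree at most $2j$. It follows that ${\cal D}^{2j+1}=0$ on terms with $2j$ derivatives, and also that ${\cal D}$ commutes with $\Gamma(n)$.

Now insert $\xi=\Xi[n]$ in the equation for $\dot\xi$, eliminate $\dot n$ by its own equation, and collect the terms with $2j$ derivatives. The unknown $\Xi_{2j}$ appears only through ${\cal D}\Xi_{2j}$ and $\Gamma\Xi_{2j}$, since any other term containing it has a further factor of $\Xi$ or of $G$. The condition is therefore $(\Gamma-{\cal D})\Xi_{2j}=Y_{2j}$, where $Y_{2j}$ is local, covariant and known from lower orders. Its unique solution is the finite sum
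\begin{equation}
\Xi_{2j}=\sum_{i=0}^{2j}\Gamma^{-i-1}{\cal D}^{\,i}\,Y_{2j}.
\end{equation}
By induction the spin sector is closed to all orders, however large the precession rate is.

To find its action we substitute $\xi=\Xi[n]$ in (2.3). On ${\cal S}$ the symplectic form has no mixed $dn\wedge d\xi$ component. The kinetic term is therefore $u(n)\dot\phi(n)+O(\xi\dot\xi)+O(\xi^2)\dot n$, up to a total derivative. After integration by parts the correction is $\Theta_a[n]\dot n^a$, where $\Theta$ has at least four $x$-derivatives. A shift $\delta n$ changes $u\dot\phi$ by $\delta u\,\dot\phi-\delta\phi\,\dot u$. Since this pairing is nondegenerate, $\Theta$ is removed order by order by local covariant shifts with at least four derivatives.

In the Hamiltonian, $d\sqrt W=h_u\,du$ at the points of ${\cal S}$. The form $du$ vanishes in the $\xi$ directions, because the rotation generated by $u$ is tangent to ${\cal S}$. Thus $\sqrt W=h+O(\Xi^2)$, and the only two-derivative term is $G/2h$ evaluated on ${\cal S}$. By (2.6) we have $A(Cv^2+Du^2)=h^2CD$, and we obtain
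\begin{equation}
\begin{split}
S&=\frac{\sqrt\lambda}{2\pi}\int dt\,dx\,\big(u\dot\phi-{\cal H}\big),\\
{\cal H}&=h+\frac12\Big[\frac{AB}{h}\,\psi'^2+h\,CD\,\phi'^2\Big]_{\psi=\psi(u)}+O(\partial_x^4).
\end{split}
\end{equation}
The omitted terms form a formal series of local, rotation invariant densities with even numbers of derivatives. If the construction is stopped at $2j$ derivatives, a solution of the chain gives a solution of the string equations up to terms with $2j+2$ derivatives. The variable $u$ is the density of $J_1$ up to four-derivative terms.

We shall need one part of the series to all orders. Near the first axis let $X$ and $P_X$ be the Cartesian position and momentum. To quadratic order the energy density in (2.3) is $1+\frac12(P_X^2+X'^2+m^2X^2)-\nu u$, so the frequencies obey $(\omega+\nu)^2=m^2+k^2$. The spin wave is the branch which equals $h_u(0)=m-\nu$ at $k=0$:
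\begin{equation}
\omega(k)=\sqrt{m^2+k^2}-\nu .
\end{equation}

We now take the Melvin functions (2.2) with $\nu=1$. Then
\[
W=p^2+\frac{u^2}{y}+\frac{(1-u)^2}{1-y}+bu^2 ,
\]
and (i) and (ii) hold for every $b$, with $y=u$ and $m=1$. Setting $\psi=\theta/2$ we have
\begin{equation}
u=\frac{1+\cos\theta}{2},\qquad h=\sqrt{1+B_0^2u^2},
\end{equation}
and the energy of the chain is
\begin{equation}
E=J\int_0^{2\pi}\frac{d\sigma}{2\pi}\Big\{h+\frac{\lambda}{8J^2}\Big[\frac{1+B_0^2u}{h}(\partial_\sigma\theta)^2+h\sin^2\theta\,(\partial_\sigma\phi)^2\Big]+O\Big(\frac{\lambda^2}{J^4}\Big)\Big\}.
\end{equation}

Following [7], we may write the square bracket as $\partial_\sigma\vec N\cdot\partial_\sigma\vec N$ for a deformed spin $\vec N$. Its transverse length must be $\sqrt h\sin\theta$, and its height $F$ must satisfy
\[
F_\theta^2=\frac{1+bu}{h}-\big(\partial_\theta(\sqrt h\sin\theta)\big)^2
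=\frac{(1+bu)(1+bu^2)-[1-2u+bu^2(2-3u)]^2}{h^3}.
\]
The numerator is divisible by $u(1-u)=u_\theta^2$, and the division gives
\begin{equation}
\begin{split}
\vec N&=\big(\sqrt h\sin\theta\cos\phi,\ \sqrt h\sin\theta\sin\phi,\ F\big),\\
F&=\int du\,\frac{\sqrt{4+b(1-2u+12u^2)+b^2u^2(1-3u+9u^2)}}{(1+bu^2)^{3/4}} .
\end{split}
\end{equation}
Both quadratics under the root are positive, so the deformed sphere exists for every value of the field.

The $\phi'^2$ term can be checked on exact solutions. Take $p=0$ and constant $u$, $\psi$ and $\phi'$. Then $W+G=W(1+CD\phi'^2)$, and the equations of (2.3) hold when $\psi$ is a critical point of this expression. The winding numbers of $\phi_1$ and $\phi_2$ are $w_1=(1-u)\partial_\sigma\phi$ and $w_2=-u\,\partial_\sigma\phi$. Expanding the critical value gives
\begin{equation}
E=\sqrt{J^2+B_0^2J_1^2}\,\Big[1+\frac{\lambda|w_1w_2|}{2J^2}+O\Big(\frac{\lambda^2}{J^4}\Big)\Big],
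\end{equation}
in agreement with (2.14). The leading square root was found for another rigid string in [8].

At order $b$ the potential $h-1\approx b(1+n_z)^2/8$ agrees with [7], but the gradient terms do not. The coefficient of $\sin^2\theta\,(\partial_\sigma\phi)^2$ is $1+bu^2/2$ in (2.14) and $1+b(u^2-u/2)$ in [7], and only the first reproduces (2.16). The calculation in [7] lets both angles advance at unit rate, whereas on the light rays $\dot\phi_1=(1+bu)/h$ and $\dot\phi_2=1/h$.

The usual Landau-Lifshitz regime is recovered when $b$ is of order $\lambda/J^2$. The leading part of $E-J$ is then the continuum limit of the coherent state expectation value of
\begin{equation}
H=\frac{\lambda}{16\pi^2}\sum_{i=1}^J(1-\vec\sigma_i\cdot\vec\sigma_{i+1})+\frac{B_0^2}{8}\sum_{i=1}^J(1+\sigma^z_i)(1+\sigma^z_{i+1}).
\end{equation}
This is the integrable XXZ chain with anisotropy $1-2\pi^2B_0^2/\lambda$ in a longitudinal field.

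To sum up, every metric satisfying (i) and (ii) has a spin sector with the action (2.11). For the Melvin sphere its Hamiltonian is (2.14) and its deformed spin is (2.15), at any $B_0$.

\section{Deformed $SL(2)$ Spin Chain at Arbitrary Magnetic Field}

The noncompact background of [7,9] is of the form (2.1), with $\psi$ replaced by the $AdS$ radius $\rho_0$ and with $\phi_2$ an angle on the sphere. Now $y=\sinh^2\rho_0$, and
\begin{equation}
A=(1+y)\sqrt\Lambda,\qquad B=\sqrt\Lambda,\qquad C=\frac y{\sqrt\Lambda},\qquad D=1,\qquad\Lambda=1+by .
\end{equation}
We take $\nu=0$, so that $J$ is the angular momentum on the sphere and $u$ is the density of $AdS$ spin. Since
\[
(A/C)_y=-\frac{1-by^2}{y^2},\qquad (A/D)_y=\frac{2+b+3by}{2\sqrt\Lambda},
\]
equations (2.5) and (2.6) give
\begin{equation}
u^2=\frac{y^2(2+b+3by)}{2\sqrt\Lambda\,(1-by^2)},\qquad
h^2=\frac{(1+y)^2(2+by)\sqrt\Lambda}{2(1-by^2)} .
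\end{equation}

The factor $y^2/\sqrt\Lambda$ has a positive derivative for $y>0$, and the other factors of $u^2$ are positive and nondecreasing while $by^2<1$. Hence $u$ runs from $0$ to $\infty$ as $y$ runs over
\begin{equation}
0\le\sinh^2\rho_0<1/|B_0| .
\end{equation}
On this range $W_{yy}=-(A/C)_y\,(u^2)_y>0$ for $y>0$. Conditions (i) and (ii) therefore hold for every $b$, with $m^2=1+b/2$. The bound (3.3) shows that the field confines the surface ${\cal S}$ to a tube of finite radius, however large the spin density is.

Substitution in (2.11) gives
\begin{equation}
E=J\int_0^{2\pi}\frac{d\sigma}{2\pi}\Big\{h+\frac{\lambda}{8J^2}\Big[\frac{\Lambda}{yh}(\partial_\sigma y)^2+\frac{4yh}{\sqrt\Lambda}(\partial_\sigma\phi)^2\Big]+O\Big(\frac{\lambda^2}{J^4}\Big)\Big\}.
\end{equation}
For $b=0$ we have $u=y$ and $h=1+u$, and this is the $SL(2)$ model of [3]. To first order in $b$ at fixed $u$,
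\[
h=1+u+\frac b8\,(n_z^2-n_z),
\]
which contains the combination of dipole and quadrupole terms found in [7].

The square bracket in (3.4) is the metric of a surface of revolution $\vec N=(N_\perp\cos\phi,N_\perp\sin\phi,F)$ in a space of signature $(++-)$ if
\begin{equation}
N_\perp^2=\frac{4yh}{\sqrt\Lambda},\qquad F_y^2=(\partial_yN_\perp)^2-\frac{\Lambda}{yh}.
\end{equation}
Near the tip $h=1+m^2y+O(y^2)$ and $N_\perp^2=4y+4y^2+O(y^3)$, so that $F_y^2=4-b/2+O(y)$. Such a deformed hyperboloid therefore exists near the tip for $B_0^2<8$, but not for $B_0^2>8$. Only this picture fails at strong field, and the Hamiltonian remains regular.

We conclude that (3.4), with $u$ and $h$ given by (3.2), is the $SL(2)$ chain of the background (3.1) at any $B_0$.

\section{Conserved Charges of the Deformed Spin Chains}

We return to the general chain (2.11), place it on the infinite line, and expand about the state $u=0$. The field $z=\sqrt u\,e^{-i\phi}$ is a smooth coordinate there, with kinetic term $i\bar z\dot z$. Define $g$, $\gamma$ and $\chi$ by
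\begin{equation}
h=1+(m-\nu)u+gu^2+\gamma u^3+\cdots,\qquad
\chi=\partial_u\ln\big(ABCD\,\psi_u^2\big)\Big|_{u=0}.
\end{equation}
By (2.12), $\omega=m-\nu+ak^2+\tilde ak^4+\cdots$ with $a=1/(2m)$ and $\tilde a=-1/(8m^3)$. The Hamiltonian density is
\begin{equation}
{\cal H}=1+\bar z\,\omega(-i\partial_x)z+gu^2+c_1u'^2+c_2u^2\phi'^2+\gamma u^3+\cdots .
\end{equation}
The omitted terms have four fields and at least four derivatives, or six fields and at least two derivatives, or at least eight fields. In (2.11) the product of the coefficients of $u'^2$ and $\phi'^2$ is $ABCD\psi_u^2/4$. In (4.2) it is $(a/4u+c_1+\cdots)(au+c_2u^2+\cdots)$. Comparing the two gives
\begin{equation}
4c_1+c_2=a\chi .
\end{equation}

By a local charge we mean the integral $Q$ of a rotation invariant formal series in $z$, $\bar z$ and their derivatives, with constant coefficients. We drop its constant term. The part with $2j$ fields has a symmetric kernel, which is a formal power series in the momenta $k_1,\dots,k_j$ of the $z$'s and $q_1,\dots,q_j$ of the $\bar z$'s, restricted to $\sum k=\sum q$. We normalize the kernel of $\int|z|^{2j}$ to be $1$. Let the first three kernels be $\omega,V,U$ for the Hamiltonian and $f,Q_4,Q_6$ for the charge. Write $\Delta f=\sum f(k)-\sum f(q)$, and similarly $\Delta\omega$.

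The terms with four and six fields in $\{Q,H\}=0$ are
\begin{equation}
\Delta\omega\,Q_4=\Delta f\,V,\qquad
\Delta\omega\,Q_6=\Delta f\,U+\frac49\sum_{i,j=1}^3\big(Q_{4L}V_R-V_LQ_{4R}\big).
\end{equation}
Here $K=k_1+k_2+k_3$, and the channel $(i,j)$ carries momentum $l=K-k_i-q_j$. The vertex $L$ takes the two $k$'s other than $k_i$ to $(q_j,l)$, and the vertex $R$ takes $(k_i,l)$ to the two $q$'s other than $q_j$. The factor $4$ counts the contractions and the factor $1/9$ symmetrizes.

On the shell $\Delta\omega=0$ we have $\Delta\omega_R=-\Delta\omega_L$, while always $\Delta f_L+\Delta f_R=\Delta f$. If no $\Delta\omega_L$ vanishes, we can eliminate $Q_4$ and find, as in [13],
\begin{equation}
T\,\Delta f=0,\qquad T=U+\frac49\sum_{i,j}\frac{V_LV_R}{\Delta\omega_L}.
\end{equation}
The function $T$ is the connected tree amplitude for three magnons.

We evaluate $T$ at small momenta. Let $\hat k$ and $\hat q$ be real triples with equal sums, equal sums of squares and different products, and let $\hat k_1\ne\hat k_2$. Put
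\[
q=\epsilon\hat q,\qquad k=\epsilon\hat k+\epsilon^3\zeta(\epsilon)\,(1,-1,0).
\]
The equation $\Delta\omega=0$ determines $\zeta$ as a formal power series, because the leading coefficient of $\zeta$ in $\Delta\omega/\epsilon^4$ is $2a(\hat k_1-\hat k_2)$. All quantities below are then formal Laurent series in $\epsilon$, so that no convergence is needed.

Let $K_2=\sum k_i^2$ and $\delta=q_1q_2q_3-k_1k_2k_3$, which is exactly of order $\epsilon^3$. To leading order Newton's identities give $\sum q^3-\sum k^3=3\delta$ and $\sum q^4-\sum k^4=4K\delta$. The shell condition then gives $\sum q^2-\sum k^2=-4(\tilde a/a)K\delta+O(\epsilon^6)$. Comparing the two cubics with roots $k_i$ and $q_j$, we find
\begin{equation}
\prod_{i=1}^3(q_j-k_i)=\delta\,\Big[1-\frac{2\tilde a}{a}Kq_j+O(\epsilon^4)\Big].
\end{equation}

Consider a vertex $(k_1,k_2)\to(q_1,q_2)$. Let $P=k_1+k_2$, and let $\Pi$ be the sum of the squares of its four momenta. The kernel of $u'^2$ is $(\Pi-P^2)/2$ and that of $u^2\phi'^2$ is $(3P^2-\Pi)/8$. Hence
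\begin{equation}
\begin{split}
V&=g+\Big(\frac{c_1}2-\frac{c_2}8\Big)\Pi+\Big(\frac{3c_2}8-\frac{c_1}2\Big)P^2+O(\epsilon^4),\\
\Delta\omega&=-2a(q_1-k_1)(q_1-k_2)\Big[1+\frac{\tilde a}a\Big(\frac\Pi2+P^2\Big)+O(\epsilon^4)\Big].
\end{split}
\end{equation}
In the channel $(i,j)$ we have $P_L=K-k_i$ and $P_R=K-q_j$. We also have $\Pi_L=K_2-k_i^2+q_j^2+l^2$ and $\Pi_L+\Pi_R=2(K_2+l^2)+O(\epsilon^4)$. Using (4.6) and (4.7) we get
\begin{equation}
\frac{V_LV_R}{\Delta\omega_L}=-\frac{q_j-k_i}{2a\delta}\Big[g^2+gZ_1-\frac{\tilde a}{a}\,g^2Z_2+O(\epsilon^4)\Big],
\end{equation}
where
\[
\begin{split}
Z_1&=\Big(c_1-\frac{c_2}4\Big)(K_2+l^2)+\Big(\frac{3c_2}8-\frac{c_1}2\Big)\big[(K-k_i)^2+(K-q_j)^2\big],\\
Z_2&=k_i^2+q_j^2+k_iq_j-3K(k_i+q_j)+\tfrac12(K_2+3K^2).
\end{split}
\]

Both $Z_1$ and $Z_2$ are symmetric quadratic polynomials in $(k_i,q_j)$. The sum $\sum_{i,j}(q_j-k_i)Z$ vanishes exactly for $Z=1$, so the term of order $\epsilon^{-2}$ in $T$ cancels. To leading order the sum also vanishes for $Z=k_i+q_j$ and $Z=k_iq_j$, and it equals $9\delta$ for $Z=k_i^2+q_j^2$. The coefficient of $k_i^2+q_j^2$ is $(4c_1+c_2)/8$ in $Z_1$ and $1$ in $Z_2$. Therefore
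\[
T=\gamma-\frac{g(4c_1+c_2)}{4a}+\frac{2\tilde ag^2}{a^2}+O(\epsilon^2).
\]
With (4.3) this becomes
\begin{equation}
T=T_0+O(\epsilon^2),\qquad T_0=\gamma-\frac{g\chi}4-\frac{g^2}m .
\end{equation}
The terms omitted from (4.2) contribute only to $O(\epsilon^2)$. Thus $T_0$ is the threshold amplitude of the chain with all its higher-derivative terms included.

Suppose now that $T_0\ne0$ and that $Q$ is conserved. By subtracting multiples of the spin $\int u$, the momentum and the energy, we remove the terms $1$, $k$ and $k^2$ from $f$. Assume that $f$ is still nonzero, and let $k^s$, with $s\ge3$, be its lowest power. Since $T$ is a nonzero series, (4.5) gives $\Delta f=0$. The leading term of this equation is $\sum\hat k^s=\sum\hat q^s$.

To see that this is impossible, choose the $\hat k_i$ distinct and positive. Let $\hat q$ move away from $\hat k$ along the circle on which the sum and the sum of squares are fixed. The initial derivative of $\sum\hat q^s$ is a nonzero multiple of $\det(1,\hat k_i,\hat k_i^{s-1})$. This determinant does not vanish, because $k^{s-1}$ is strictly convex for $k>0$. The same applies to $\sum\hat q^3$. A nearby $\hat q$ thus has a different product and a different $s$th power sum, which is a contradiction.

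Hence $f=0$. If $Q$ were still nonzero, its lowest kernel would have at least four legs and would be annihilated by multiplication with $\Delta\omega$. But $\Delta\omega$ is then a nonzero power series, and formal power series have no zero divisors. So $Q=0$. We have proved the following statement.

\medskip
\noindent{\it If $T_0\neq0$, every local conserved charge of the chain (2.11) is a linear combination of the spin, the momentum and the energy.}
\medskip

As a check, take the integrable $\eta$-deformed sphere [16]. With $C=y$ it has $A=1$, $D=(1-y)/(1+\varkappa^2y)$ and $B\,d\psi^2=dy^2/[4y(1-y)(1+\varkappa^2y)]$. For $\nu=1$ we find $m^2=1+\varkappa^2$ and
\[
y=\frac{u}{u+m(1-u)},\qquad h^2=1+2(m-1)u(1-u).
\]
These give $g=-\varkappa^2/2$, $\gamma=(m-1)\varkappa^2/2$ and $\chi=-2(m-1)^2/m$. The three terms of (4.9) then cancel for every $\varkappa$, as they should.

For the Melvin sphere $m=1$, $h=\sqrt{1+bu^2}$ and $ABCD\psi_u^2=(1+bu)/4$. So $g=b/2$, $\gamma=0$ and $\chi=b$, and
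\begin{equation}
T_0^{SU(2)}=-\frac38\,B_0^4 .
\end{equation}

For the background (3.1) put $e=b/2$, so that $m^2=1+e$. Since $W_\psi=0$ on ${\cal S}$, we have $hh_u=uA/C$. Then (3.2) gives
\[
h_u^2=\frac{(m^2+3ey)(1+2ey)}{1+ey},\qquad y=\frac um-\frac{e(2-e)}{2m^4}\,u^2+O(u^3),
\]
and the argument of the logarithm in (4.1) is $\sqrt\Lambda\,y_u^2/4$. Expanding these expressions, we find
\[
g=\frac{e(4+e)}{4m^2},\qquad\gamma=-\frac{e^2(8+e^2)}{8m^5},\qquad\chi=\frac{3e(e-1)}{m^3}.
\]
Thus $T_0=-e^2(20+17e+6e^2)/(16m^5)$, or
\begin{equation}
T_0^{SL(2)}=-\frac{B_0^4\,(40+17B_0^2+3B_0^4)}{128\,(1+B_0^2/2)^{5/2}} .
\end{equation}

Both (4.10) and (4.11) are strictly negative when $B_0\ne0$. Neither Melvin chain, therefore, has a higher local conserved charge at any nonzero field. This also constrains the string. A rotation invariant local charge of (2.3) restricts to a local charge of the chain, so on the spin sector its expansion must be a combination of the three elementary charges.

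\section{Conclusion}

The spin chains of [7] were static and were determined to first order in $B_0^2$. We have obtained them with their dynamics and for arbitrary field, in (2.14) and (3.4). Both follow from the formula (2.11), which holds for any metric (2.1) whose circular light rays satisfy the stability conditions (i) and (ii). The deformation need not be small, because differential precession acts nilpotently on local expressions and so cannot resonate with the transverse oscillation at any finite order in derivatives.

The same data determine the threshold amplitude (4.9), whose vanishing is necessary for the existence of higher local charges. In the Melvin backgrounds it has no term of order $B_0^2$, which is consistent with the XXZ limit (2.17). It is nonzero for every $B_0\neq0$, so the tower of local charges of that limit does not extend to finite field.

These results concern the classical bosonic string in the four-dimensional metrics of [7]. The derivative expansion is a formal series, and we do not claim that it converges. It describes a given string only while the $x$-derivatives stay small, and differential precession can make them grow with time. We have not examined nonlocal charges, and the gauge theory operators dual to these chains remain to be identified.

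\vspace{1cm}
\noindent{\Large \bf References}
\begin{enumerate}
\item M. Kruczenski, ``Spin chains and string theory,'' Phys. Rev. Lett. 93 (2004) 161602 [hep-th/0311203].
\item M. Kruczenski, A. V. Ryzhov and A. A. Tseytlin, ``Large spin limit of $AdS_5\times S^5$ string theory and low energy expansion of ferromagnetic spin chains,'' [hep-th/0403120].
\item B. Stefanski and A. A. Tseytlin, ``Large spin limits of AdS/CFT and generalized Landau-Lifshitz equations,'' JHEP 0405 (2004) 042 [hep-th/0404133]; S. Bellucci, P.-Y. Casteill, J. F. Morales and C. Sochichiu, ``SL(2) spin chain and spinning strings on $AdS_5\times S^5$,'' Nucl. Phys. B707 (2005) 303 [hep-th/0409086].
\item S. A. Frolov, R. Roiban and A. A. Tseytlin, ``Gauge-string duality for superconformal deformations of N=4 super Yang-Mills theory,'' JHEP 0507 (2005) 045 [hep-th/0503192].
\item T. Kameyama and K. Yoshida, ``Anisotropic Landau-Lifshitz sigma models from $q$-deformed $AdS_5\times S^5$ superstrings,'' JHEP 1408 (2014) 110 [arXiv:1405.4467]; A. Banerjee, A. Bhattacharyya and D. Roychowdhury, ``Fast spinning strings on $\eta$ deformed $AdS_5\times S^5$,'' JHEP 1802 (2018) 035 [arXiv:1711.07963].
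\item J. M. Nieto Garc\'ia and L. Wyss, ``Three-parameter deformation of $\mathbb R\times S^3$ in the Landau-Lifshitz limit,'' [arXiv:2102.06419].
\item W.-H. Huang, ``Spin chain with magnetic field and spinning string in magnetic field background,'' [hep-th/0605242].
\item W.-H. Huang, ``Semiclassical strings in electric and magnetic fields deformed $AdS_5\times S^5$ spacetimes,'' Phys. Rev. D73 (2006) 026007 [hep-th/0512117].
\item W.-H. Huang, ``Multi-spin string solutions in magnetic-flux deformed $AdS_n\times S^m$ spacetime,'' JHEP 0512 (2005) 013 [hep-th/0510136].
\item W.-Y. Wen, ``Spin chain from marginally deformed $AdS_3\times S^3$,'' [hep-th/0610147].
\item A. Mikhailov, ``Speeding strings,'' [hep-th/0311019]; ``Slow evolution of nearly-degenerate extremal surfaces,'' [hep-th/0402067].
\item R. S. MacKay, ``Slow manifolds,'' in {\it Energy Localisation and Transfer}, World Scientific (2004).
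\item V. E. Zakharov and E. I. Schulman, ``Degenerative dispersion laws, motion invariants and kinetic equations,'' Physica D1 (1980) 192; ``On additional motion invariants of classical Hamiltonian wave systems,'' Physica D29 (1988) 283.
\item L. Wulff, ``Condition on Ramond-Ramond fluxes for factorization of worldsheet scattering in anti-de Sitter space,'' [arXiv:1708.09673]; ``Constraining integrable AdS/CFT with factorized scattering,'' [arXiv:1903.08660].
\item T. Kristensen and L. Pricoupenko, ``One-dimensional ultracold atomic gases: Impact of the effective range on integrability,'' [arXiv:1506.04169].
\item B. Hoare, R. Roiban and A. A. Tseytlin, ``On deformations of $AdS_n\times S^n$ supercosets,'' [arXiv:1403.5517].
\end{enumerate}
\end{document}
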